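\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\SzQ{\mathrm{Q}}
\def\DQ{\mathsf{Q}}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\ab{^{(\alpha,\beta)}}
\allowdisplaybreaks

\keywords{asymptotic expansions, factorial series, error bounds, Jacobi functions}
\subjclass[2020]{41A60, 33C45, 34E20}

\begin{document}

\title[A short proof of the large-degree expansions of the Jacobi functions]{A short proof of the large-degree expansions\\ of the Jacobi and related functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes has obtained inverse factorial and factorial expansions, for large complex degree $\nu$, of the Jacobi functions $P_\nu\ab(z)$ and $Q_\nu\ab(z)$ and of the associated functions $\SzQ_\nu\ab(x)$ and $\DQ_\nu\ab(x)$. We derive all of them, in their full ranges of validity, directly from the Jacobi differential equation. The partial sums satisfy this equation up to a single term, and Gronwall's inequality turns that term into an error bound. A symmetry of the equation exchanges the two kinds of series, so one computation serves for both.
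\end{abstract}

\maketitle

\section{Introduction and main results}

In this paper, we give a short proof of the large-degree expansions found by Nemes \cite[Theorems 1.1--1.4]{Nemes} for four standard solutions of the Jacobi equation
\begin{equation}\label{Jacobi}
(1-z^2)w''+(\beta-\alpha-(\alpha+\beta+2)z)w'+\nu(\nu+\alpha+\beta+1)w=0.
\end{equation}
The degree $\nu$ is large and complex, the parameters $\alpha$ and $\beta$ are bounded and complex, and $z$ stays away from $\pm1$.

We first recall the four functions. Let $\mathbf F(a,b;c;z)=F(a,b;c;z)/\Gamma(c)$, where $F$ is the hypergeometric function, and suppose that neither $\nu+\alpha$ nor $\nu+\beta$ is a negative integer. The Jacobi functions are
\begin{align}
P_\nu\ab(z)&=\frac{\Gamma(\nu+\alpha+1)}{\Gamma(\nu+1)}\,\mathbf F\Big(-\nu,\nu+\alpha+\beta+1;\alpha+1;\frac{1-z}2\Big),\label{Pdef}\\
Q_\nu\ab(z)&=\frac{2^{\nu+\alpha+\beta}\Gamma(\nu+\alpha+1)\Gamma(\nu+\beta+1)}{(z-1)^{\nu+\alpha+1}(z+1)^\beta}\,\mathbf F\Big(\nu+1,\nu+\alpha+1;2\nu+\alpha+\beta+2;\frac2{1-z}\Big),\label{Qdef}
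\end{align}
with cuts along $(-\infty,-1]$ and $(-\infty,1]$, respectively. For $-1<x<1$, put $Q_\pm=Q_\nu\ab(x\pm\im0)$. Then
\begin{equation}\label{cut}
\begin{gathered}
P_\nu\ab(x)=\tfrac{\im}{\pi}\big(\e^{\pi\im\alpha}Q_+-\e^{-\pi\im\alpha}Q_-\big),\\
\SzQ_\nu\ab(x)=\tfrac12(Q_++Q_-),\qquad
\DQ_\nu\ab(x)=\tfrac12\big(\e^{\pi\im\alpha}Q_++\e^{-\pi\im\alpha}Q_-\big).
\end{gathered}
\end{equation}
The first equality is a classical connection formula \cite[Eq.~(2.3)]{Durand}. The other two define the associated functions of Szeg\H{o} \cite[Eq.~(4.62.9)]{Szego} and of Durand \cite[Eq.~(2.4)]{Durand}.

The large-degree theory starts with Darboux's approximation of the Jacobi polynomials (see \cite[\S8.21]{Szego}). Watson \cite{Watson} expanded the underlying hypergeometric functions in inverse powers of the degree, and Elliott \cite{Elliott} obtained uniform expansions by applying Olver's theory to \eqref{Jacobi}. Hahn \cite{Hahn} found factorial expansions of $P_\nu\ab$ with closed-form coefficients, for real degree and parameters. Nemes and Olde Daalhuis \cite{NOD} gave factorial and inverse factorial expansions of the Legendre functions, and Nemes \cite{Nemes} then established the general results stated below. More recently, Huang, Lin, Wang and Wong \cite{HLWW} derived error bounds in the polynomial case by an integral method, and Area \cite{Area1,Area2} studied the algebraic and arithmetic structure of the inverse factorial series.

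To state the results, we set
\[
\lambda=2\nu+\alpha+\beta+1,\quad A=2^{\lambda}B(\nu+1,\nu+\alpha+\beta+1),\quad \widehat A=2^{\lambda-1}B(\nu+\alpha+1,\nu+\beta+1),
\]
where $B$ is the beta function. On the half-strip $\mathcal D=\{\xi:\Re\xi>0,\ |\Im\xi|<\frac\pi2\}$, let
\[
h(\xi)=\sinh^{\alpha+1/2}\xi\,\cosh^{\beta+1/2}\xi,\qquad
C(\xi,\alpha)=\begin{cases}\sin(\pi\alpha)&\text{if }\xi>0,\\ \mp\im\e^{\pm\pi\im\alpha}&\text{if }0<\pm\Im\xi<\frac\pi2,\end{cases}
\]
with principal powers. The coefficients of the expansions are
\begin{equation}\label{gdef}
g_n(\xi)=\sum_{j+k=n}a_j(\alpha)a_k(\beta)\Big(\frac{\e^\xi}{\sinh\xi}\Big)^j\Big(\frac{\e^\xi}{\cosh\xi}\Big)^k,\qquad
a_j(\mu)=\frac1{2^jj!}\prod_{r=0}^{j-1}\Big(\mu^2-\big(r+\tfrac12\big)^2\Big).
\end{equation}
For $0<\zeta<\frac\pi2$, we also write
\begin{gather*}
h_0(\zeta)=\sin^{\alpha+1/2}\zeta\,\cos^{\beta+1/2}\zeta,\qquad
\gamma_{n,\ell}=\frac{a_\ell(\alpha)a_{n-\ell}(\beta)}{\sin^\ell\zeta\,\cos^{n-\ell}\zeta},\\
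\phi=\lambda\zeta-\big(\alpha+\tfrac12\big)\tfrac\pi2,\qquad
\psi=\lambda\zeta+\big(\alpha+\tfrac12\big)\tfrac\pi2,\qquad
\omega_{n,\ell}=n\zeta-\ell\tfrac\pi2.
\end{gather*}
The phases $\zeta^{(1)}_{\nu,n,\ell},\dots,\zeta^{(4)}_{\nu,n,\ell}$ of \cite{Nemes} are $\phi-\omega_{n,\ell}$, $\psi-\omega_{n,\ell}$, $\phi+\omega_{n,\ell}$ and $\psi+\omega_{n,\ell}$.

Throughout, $\varepsilon$ and $\delta$ are small positive constants. The sign $\sim$ means that equality holds when each series is replaced by its first $N$ terms plus a remainder of the order of the gamma quotient with $n=N$. Here $N$ is arbitrary and may differ from one series to another. In the trigonometric series, the remainder carries the further factor $\cosh(\Im\phi)$ or $\cosh(\Im\psi)$, as in \cite[\S2]{Nemes}. All implied constants depend only on $N$, $\varepsilon$, $\delta$ and a bound for $|\alpha|$ and $|\beta|$.

The first two theorems give the inverse factorial expansions.

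\begin{theorem}\label{thm1}
Let $\alpha,\beta\in\mathbb C$ be bounded, and let $\xi\in\mathcal D$ satisfy $|\sinh\xi|,|\cosh\xi|\ge\varepsilon$. As $\nu\to\infty$,
\begin{align*}
A\,h(\xi)P_\nu\ab(\cosh2\xi)&\sim\e^{\lambda\xi}\sum_{n=0}^\infty g_n(-\xi)\frac{\Gamma(\lambda-n)}{\Gamma(\lambda+1)}-C(\xi,\alpha)\e^{-\lambda\xi}\sum_{n=0}^\infty g_n(\xi)\frac{\Gamma(\lambda-n)}{\Gamma(\lambda+1)},\\
\frac A\pi\,h(\xi)Q_\nu\ab(\cosh2\xi)&\sim\e^{-\lambda\xi}\sum_{n=0}^\infty g_n(\xi)\frac{\Gamma(\lambda-n)}{\Gamma(\lambda+1)},
\end{align*}
in the sectors $|\arg\nu|\le\frac\pi2-\delta$ and $|\arg\nu|\le\pi-\delta$, respectively.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\alpha,\beta\in\mathbb C$ be bounded, and let $\varepsilon\le\zeta\le\frac\pi2-\varepsilon$. As $\nu\to\infty$ with $|\arg\nu|\le\pi-\delta$,
\begin{align*}
\frac A2\,h_0(\zeta)P_\nu\ab(\cos2\zeta)&\sim\sum_{n=0}^\infty\sum_{\ell=0}^n\gamma_{n,\ell}\cos(\phi-\omega_{n,\ell})\frac{\Gamma(\lambda-n)}{\Gamma(\lambda+1)},\\
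\frac A\pi\,h_0(\zeta)\SzQ_\nu\ab(\cos2\zeta)&\sim\sum_{n=0}^\infty\sum_{\ell=0}^n\gamma_{n,\ell}\cos(\psi-\omega_{n,\ell})\frac{\Gamma(\lambda-n)}{\Gamma(\lambda+1)},\\
\frac A\pi\,h_0(\zeta)\DQ_\nu\ab(\cos2\zeta)&\sim-\sum_{n=0}^\infty\sum_{\ell=0}^n\gamma_{n,\ell}\sin(\phi-\omega_{n,\ell})\frac{\Gamma(\lambda-n)}{\Gamma(\lambda+1)}.
\end{align*}
\end{theorem}

The next two theorems give the factorial expansions, which contain those of Hahn.

\begin{theorem}\label{thm3}
Under the hypotheses of Theorem \ref{thm1}, and in the same respective sectors,
\begin{align*}
\frac{\pi}{\widehat A}\,h(\xi)P_\nu\ab(\cosh2\xi)&\sim\e^{\lambda\xi}\sum_{n=0}^\infty g_n(\xi)\frac{(-1)^n\Gamma(\lambda+1)}{\Gamma(\lambda+n+1)}-C(\xi,\alpha)\e^{-\lambda\xi}\sum_{n=0}^\infty g_n(-\xi)\frac{(-1)^n\Gamma(\lambda+1)}{\Gamma(\lambda+n+1)},\\
\frac1{\widehat A}\,h(\xi)Q_\nu\ab(\cosh2\xi)&\sim\e^{-\lambda\xi}\sum_{n=0}^\infty g_n(-\xi)\frac{(-1)^n\Gamma(\lambda+1)}{\Gamma(\lambda+n+1)}.
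\end{align*}
\end{theorem}

\begin{theorem}\label{thm4}
Under the hypotheses of Theorem \ref{thm2}, and in the same sector,
\begin{align*}
\frac{\pi}{2\widehat A}\,h_0(\zeta)P_\nu\ab(\cos2\zeta)&\sim\sum_{n=0}^\infty\sum_{\ell=0}^n\gamma_{n,\ell}\cos(\phi+\omega_{n,\ell})\frac{(-1)^n\Gamma(\lambda+1)}{\Gamma(\lambda+n+1)},\\
\frac1{\widehat A}\,h_0(\zeta)\SzQ_\nu\ab(\cos2\zeta)&\sim\sum_{n=0}^\infty\sum_{\ell=0}^n\gamma_{n,\ell}\cos(\psi+\omega_{n,\ell})\frac{(-1)^n\Gamma(\lambda+1)}{\Gamma(\lambda+n+1)},\\
\frac1{\widehat A}\,h_0(\zeta)\DQ_\nu\ab(\cos2\zeta)&\sim-\sum_{n=0}^\infty\sum_{\ell=0}^n\gamma_{n,\ell}\sin(\phi+\omega_{n,\ell})\frac{(-1)^n\Gamma(\lambda+1)}{\Gamma(\lambda+n+1)}.
\end{align*}
\end{theorem}

The only earlier proof of these theorems that we know in this generality is the one in \cite{Nemes}. It begins with a restricted range of the parameters. There, the inverse factorial series are obtained from integrals of products of Bessel functions and remainder bounds for $K_\mu$, and the factorial series are obtained separately from a double integral of Hahn. The restrictions are then removed by Watson's expansions and analytic continuation of the coefficients.

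Our proof uses none of these tools and treats all $\alpha$ and $\beta$ at once. When a partial sum of the inverse factorial series is substituted into the differential equation, the result telescopes to one term, and Gronwall's inequality bounds the error in terms of it. The equation is invariant under $(\lambda,\xi)\mapsto(-\lambda,-\xi)$, and this substitution turns the inverse factorial series into the factorial one. One normalising constant remains, and it is found by letting $\xi\to+\infty$. Besides \eqref{Jacobi} and \eqref{cut}, the only facts about special functions that we need are Pfaff's transformation, Gauss's sum, and the duplication and Stirling formulae.

The estimation of an error by an integral equation along a progressive path is Olver's method \cite[Ch.~10]{Olver}. Factorial series in the large parameter of a differential equation were developed by Dunster, Lutz and Sch\"afke \cite{DLS} and by Nemes \cite{NemesWKB}, whose general coefficients obey a recurrence of the same type as \eqref{rec} below. The variables $p$ and $q$ of Section \ref{boundproof} and the relation $pq=p+q$ appear in the work of Area \cite{Area2}. He identifies the series with an Appell series $F_3$ on a curve where it reduces to a Gauss function, and Lemma \ref{telescope} may be viewed as a finite form of that reduction.

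In Section \ref{bounds}, we state the error bound. Section \ref{mainproofs} deduces Theorems \ref{thm1}--\ref{thm4} from it, and Section \ref{boundproof} proves it.

\section{Error bounds}\label{bounds}

Fix $N\ge1$, and assume that none of $\nu+\alpha$, $\nu+\beta$ and $\lambda-N$ is a negative integer. For $\xi\in\mathcal D$, the definition \eqref{Qdef} reads
\begin{equation}\label{QY}
h(\xi)Q_\nu\ab(\cosh2\xi)=\widehat A\,\e^{-\lambda\xi}Y(\xi),
\end{equation}
where
\[
Y(\xi)=\big(1-\e^{-2\xi}\big)^{-2\nu-\alpha-3/2}\big(1+\e^{-2\xi}\big)^{1/2-\beta}F\Big(\nu+1,\nu+\alpha+1;\lambda+1;\frac{-1}{\sinh^2\xi}\Big).
\]
The argument of $F$ avoids $[1,+\infty)$ when $\Re\xi>0$. Thus $Y$ is a holomorphic function of $\e^{-2\xi}$ in the unit disc, with value $1$ at the centre.

If $w$ solves \eqref{Jacobi}, then $u=h(\xi)w(\cosh2\xi)$ solves the normal form $u''=(\lambda^2+V)u$, where
\[
V(\xi)=\frac{\alpha^2-\frac14}{\sinh^2\xi}-\frac{\beta^2-\frac14}{\cosh^2\xi}
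\]
(see \cite[Eq.~(4.24.2)]{Szego}, with $\theta=2\im\xi$). Hence
\begin{equation}\label{ode}
L_\lambda Y:=Y''-2\lambda Y'-VY=0.
\end{equation}
The poles of $V$ and of the $g_n$ lie in $\Sigma=\frac{\pi\im}2\mathbb Z$. Therefore $Y$ continues, as a solution of \eqref{ode}, to the simply connected domain
\[
\Omega=\{\xi:\Re\xi>0\}\cup\{\xi:0<|\Im\xi|<\tfrac\pi2\}.
\]

We compare $Y$ with the partial sums
\[
S_N(\lambda,\xi)=\sum_{n=0}^{N-1}\frac{g_n(\xi)}{(\lambda-1)\cdots(\lambda-n)},\qquad
S_N(-\lambda,-\xi)=\sum_{n=0}^{N-1}\frac{(-1)^ng_n(-\xi)}{(\lambda+1)\cdots(\lambda+n)}.
\]
These too are holomorphic functions of $\e^{-2\xi}$ in the unit disc. As $\Re\xi\to+\infty$, the second tends to $1$, and the first tends to
\[
\kappa_N=\sum_{n=0}^{N-1}\frac{2^n}{(\lambda-1)\cdots(\lambda-n)}\sum_{j+k=n}a_j(\alpha)a_k(\beta).
\]
A path in $\Omega$, made of finitely many segments and a final ray, is called \emph{progressive} if, as $t$ runs along it, $\Re(\lambda t)$ is non-decreasing and $\Re t\to+\infty$.

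\begin{theorem}\label{bound}
Let $\mathcal P$ be a progressive path starting at $\xi\in\Omega$. Then
\begin{align}
|Y(\xi)-S_N(-\lambda,-\xi)|&\le\frac{2\int_{\mathcal P}|g_N'(-t)\,\d t|}{|\lambda(\lambda+1)\cdots(\lambda+N-1)|}\exp\Big(\frac1{|\lambda|}\int_{\mathcal P}|V(t)\,\d t|\Big),\label{b1}\\
|\kappa_NY(\xi)-S_N(\lambda,\xi)|&\le\frac{2\int_{\mathcal P}|g_N'(t)\,\d t|}{|\lambda(\lambda-1)\cdots(\lambda-N+1)|}\exp\Big(\frac1{|\lambda|}\int_{\mathcal P}|V(t)\,\d t|\Big).\label{b2}
\end{align}
\end{theorem}

These bounds differ from the closed-form bounds that supplement the expansions in \cite[\S2]{Nemes}, which we neither use nor reprove. The latter require $\nu$ to lie in a right half-plane and at least one of $|\Re\alpha|$, $|\Re\beta|$ to be less than $\frac12$. Theorem \ref{bound} has no such restrictions, which is why it leads directly to the full expansions.

\section{Proofs of Theorems \ref{thm1}--\ref{thm4}}\label{mainproofs}

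Since $\lambda-2\nu$ is bounded and $\delta$ is arbitrary, we may impose the sector conditions on $\lambda$ instead of $\nu$. For large $\lambda$ with $|\arg\lambda|\le\pi-\delta$, the assumptions of Section \ref{bounds} hold, and $A$ and $\widehat A$ are finite and non-zero. The hypotheses of the theorems keep $\pm\xi$ and $\pm\im\zeta$ at distance at least $\eta$ from $\Sigma$, for some $\eta=\eta(\varepsilon)\in(0,1)$. It suffices to consider $N\ge1$.

\begin{lemma}\label{uniform}
Let $\xi\in\Omega$ be at distance at least $\eta$ from $\Sigma$, and suppose that either
\begin{enumerate}
\item[(a)] $\Re\xi\ge0$ and $|\arg\lambda|\le\pi-\delta$, or
\item[(b)] $0<|\Im\xi|<\frac\pi2$ and $|\arg\lambda|\le\frac\pi2-\delta$.
\end{enumerate}
Then, uniformly as $\lambda\to\infty$,
\begin{equation}\label{Yest}
Y(\xi)=S_N(-\lambda,-\xi)+O(\lambda^{-N}),\qquad \kappa_NY(\xi)=S_N(\lambda,\xi)+O(\lambda^{-N}).
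\end{equation}
\end{lemma}

\begin{proof}
In case (a), let $\mathcal P$ be the ray from $\xi$ with direction angle $-\frac12\arg\lambda$. In case (b), let $\mathcal P$ run to the right, at an angle $\delta/2$ with the horizontal, until it reaches the midline $\Im t=\pm\frac\pi4$ of the strip containing $\xi$, and let it then follow that line. Parametrise $\mathcal P$ by arc length $s$, and put $c=\sin(\delta/2)$. In both cases, $|\arg(\lambda t'(s))|<\frac\pi2$ and $\Re t'(s)\ge c$, so $\mathcal P$ is progressive.

The distance from $t(s)$ to $\Sigma$ is at least $\eta-s$. It is also at least $\min(cs,\frac\pi4)$, as one sees from the distance to the imaginary axis in case (a) and to the edges of the strip in case (b). It is therefore at least $c\eta/2$. At such points, $|\sinh t|$ and $|\cosh t|$ exceed a fixed positive multiple of $\e^{|\Re t|}$. Since $g_N$ is a polynomial in $\coth t$ and $\tanh t$, it follows that $g_N'(\pm t)$ and $V(t)$ are $O(\e^{-2|\Re t|})$ on $\mathcal P$. As $|\d t|\le c^{-1}\d(\Re t)$, the integrals in Theorem \ref{bound} are uniformly bounded.
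\end{proof}

We next express the remaining functions through $Y$. The points $\xi=\pm\im\zeta$ correspond to $z=\cos2\zeta\pm\im0$, and $h(\pm\im\zeta)=\e^{\pm\im(\alpha+1/2)\pi/2}h_0(\zeta)$. By \eqref{QY}, we have $h_0(\zeta)Q_\pm=\widehat A\,\e^{\mp\im\psi}Y(\pm\im\zeta)$, and so \eqref{cut} becomes
\begin{equation}\label{cutY}
\begin{aligned}
\pi h_0(\zeta)P_\nu\ab(\cos2\zeta)/\widehat A&=\e^{\im\phi}Y(-\im\zeta)+\e^{-\im\phi}Y(\im\zeta),\\
2h_0(\zeta)\SzQ_\nu\ab(\cos2\zeta)/\widehat A&=\e^{\im\psi}Y(-\im\zeta)+\e^{-\im\psi}Y(\im\zeta),\\
2h_0(\zeta)\DQ_\nu\ab(\cos2\zeta)/\widehat A&=\im\e^{\im\phi}Y(-\im\zeta)-\im\e^{-\im\phi}Y(\im\zeta).
\end{aligned}
\end{equation}
For $\xi\in\mathcal D$, define $Z(\xi)$ by
\begin{equation}\label{PY}
\pi h(\xi)P_\nu\ab(\cosh2\xi)/\widehat A=\e^{\lambda\xi}Z(\xi)-C(\xi,\alpha)\e^{-\lambda\xi}Y(\xi).
\end{equation}
The first line of \eqref{cutY}, multiplied by $\e^{\pm\im(\alpha+1/2)\pi/2}$, is \eqref{PY} at $\xi=\pm\im\zeta$ with $Y(-\xi)$ in place of $Z(\xi)$. By the identity theorem in each of the strips $0<\pm\Im\xi<\frac\pi2$, we get $Z(\xi)=Y(-\xi)$ for all non-real $\xi\in\mathcal D$. For these $\xi$, Lemma \ref{uniform}(b) gives
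\begin{equation}\label{Zest}
Z(\xi)=S_N(-\lambda,\xi)+O(\lambda^{-N}),\qquad \kappa_NZ(\xi)=S_N(\lambda,-\xi)+O(\lambda^{-N}),
\end{equation}
uniformly for $|\arg\lambda|\le\frac\pi2-\delta$ and $\xi$ bounded away from $\Sigma$. On the positive real axis, $C$ is the mean of its limits from above and below. By \eqref{PY}, the same is true of $Z$, so \eqref{Zest} holds there as well.

\begin{proof}[Proof of Theorems \ref{thm3} and \ref{thm4}]
Substituting the first estimates of \eqref{Yest} and \eqref{Zest} into \eqref{PY} and \eqref{QY} gives Theorem \ref{thm3}. For Theorem \ref{thm4}, substitute the first estimate of \eqref{Yest}, in case (a), into \eqref{cutY}, and note that \eqref{gdef} gives
\[
g_n(\pm\im\zeta)=\sum_{\ell=0}^n\gamma_{n,\ell}\,\e^{\pm\im\omega_{n,\ell}}.\qedhere
\]
\end{proof}

For the inverse factorial expansions, we have to identify the constant $\kappa_N$.

\begin{lemma}\label{constant}
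Let $\kappa=\lambda A\widehat A/\pi$. Then $\kappa_N=\kappa+O(\lambda^{-N})$, uniformly as $\lambda\to\infty$ with $|\arg\lambda|\le\pi-\delta$.
\end{lemma}

\begin{proof}
First fix a large positive $\lambda$, and let $\xi\to+\infty$ through real values. Pfaff's transformation \cite[Eq.~(15.8.1)]{DLMF} turns \eqref{Pdef} into
\[
P_\nu\ab(\cosh2\xi)=\frac{\Gamma(\nu+\alpha+1)}{\Gamma(\nu+1)}\cosh^{2\nu}\xi\;\mathbf F(-\nu,-\nu-\beta;\alpha+1;\tanh^2\xi).
\]
By Gauss's sum \cite[Eq.~(15.4.20)]{DLMF}, the last factor tends to $\Gamma(\lambda)/(\Gamma(\nu+\alpha+1)\Gamma(\nu+\alpha+\beta+1))$. Hence $\e^{-\lambda\xi}h(\xi)P_\nu\ab(\cosh2\xi)\to1/(\lambda A)$, and \eqref{PY} shows that $Z(\xi)\to1/\kappa$. The second estimate of \eqref{Zest} is uniform in $\xi$, so in the limit it gives $\kappa_N/\kappa=1+O(\lambda^{-N})$ for positive $\lambda$.

By the duplication formula,
\[
\kappa=\frac{\prod_{\pm,\pm}\Gamma\big(\frac{\lambda+1\pm\alpha\pm\beta}2\big)}{\Gamma\big(\frac\lambda2\big)\Gamma\big(\frac{\lambda+1}2\big)^2\,\Gamma\big(\frac\lambda2+1\big)}.
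\]
The four arguments in the numerator have the same sum as the four in the denominator. Stirling's series \cite[\S5.11]{DLMF} therefore shows that $\kappa$ has an asymptotic expansion in non-negative powers of $1/\lambda$, uniformly for $|\arg\lambda|\le\pi-\delta$ and bounded $\alpha$, $\beta$. So does the rational function $\kappa_N$. By the estimate for positive $\lambda$, the first $N$ coefficients of the two expansions agree.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
The first estimates of \eqref{Yest} and \eqref{Zest} show that $Y$ and $Z$ are bounded. By Lemma \ref{constant}, we may therefore replace $\kappa_N$ by $\kappa$ in the second estimates. After division by $\lambda$, they read
\[
\frac{A\widehat A}\pi\,Y(\xi)=\sum_{n=0}^{N-1}g_n(\xi)\frac{\Gamma(\lambda-n)}{\Gamma(\lambda+1)}+O(\lambda^{-N-1}),
\]
and the same for $Z(\xi)$ with $g_n(-\xi)$ in place of $g_n(\xi)$. Multiply \eqref{PY}, \eqref{QY} and \eqref{cutY} by $A\widehat A/\pi$, and substitute as in the preceding proof of Theorems \ref{thm3} and \ref{thm4}.
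\end{proof}

\section{Proof of Theorem \ref{bound}}\label{boundproof}

In this section, we compute the result of substituting the partial sums into \eqref{ode}, and then estimate the error.

\begin{lemma}\label{telescope}
For every $N\ge1$,
\[
L_\lambda\big[S_N(\lambda,\xi)\big]=\frac{2g_N'(\xi)}{(\lambda-1)\cdots(\lambda-N+1)},\qquad
L_\lambda\big[S_N(-\lambda,-\xi)\big]=\frac{2(-1)^{N-1}g_N'(-\xi)}{(\lambda+1)\cdots(\lambda+N-1)}.
\]
\end{lemma}

\begin{proof}
Put $p=\e^\xi/\sinh\xi$ and $q=\e^\xi/\cosh\xi$. Then
\[
p'=p(2-p),\qquad q'=q(2-q),\qquad pq=p+q,\qquad -V=\big(\alpha^2-\tfrac14\big)p'+\big(\beta^2-\tfrac14\big)q'.
\]
A monomial $m=p^jq^k$ with $j+k=n$ satisfies $m'-2nm=-(jp+kq)m$. Differentiating, we find
\begin{align*}
m''-2nm'&=-\big[jp'+kq'+(jp+kq)\big(j(2-p)+k(2-q)\big)\big]m\\
&=-\big[j(j+1)p'+k(k+1)q'\big]m,
\end{align*}
because the mixed term $2jk(p+q-pq)$ vanishes. Thus
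\[
m''-2nm'-Vm=\Big[\big(\alpha^2-(j+\tfrac12)^2\big)p'+\big(\beta^2-(k+\tfrac12)^2\big)q'\Big]p^jq^k.
\]
Multiply by $a_j(\alpha)a_k(\beta)$. Since $(\mu^2-(j+\frac12)^2)a_j(\mu)=2(j+1)a_{j+1}(\mu)$, the right-hand side becomes
\[
2a_{j+1}(\alpha)a_k(\beta)\,(p^{j+1})'q^k+2a_j(\alpha)a_{k+1}(\beta)\,p^j(q^{k+1})'.
\]
Summation over $j+k=n$ gives
\begin{equation}\label{rec}
g_n''-2ng_n'-Vg_n=2g_{n+1}',\qquad\text{that is,}\qquad L_\lambda g_n=2g_{n+1}'-2(\lambda-n)g_n'.
\end{equation}
Divide by $(\lambda-1)\cdots(\lambda-n)$ and sum over $0\le n<N$. The sum telescopes, and $g_0'=0$, which proves the first identity. The second follows on replacing $(\lambda,\xi)$ by $(-\lambda,-\xi)$. This leaves $L_\lambda$ unchanged because $V$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Let $E(\xi)$ be either $Y(\xi)-S_N(-\lambda,-\xi)$ or $\kappa_NY(\xi)-S_N(\lambda,\xi)$. It is holomorphic in $\Omega$, and for $\Re\xi>0$ it is a power series in $\e^{-2\xi}$ without constant term. Hence $E$ and $E'$ tend to $0$ along $\mathcal P$.

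Fix a point $\tau$ of $\mathcal P$, and put $G(t)=(1-\e^{-2\lambda(t-\tau)})/(2\lambda)$. Since $\mathcal P$ is progressive, $|G|\le1/|\lambda|$ on the part of $\mathcal P$ beyond $\tau$. From $G'=1-2\lambda G$ we get $(GE'-E)'=G\cdot(E''-2\lambda E')$, and integration along that part of $\mathcal P$ yields
\[
E(\tau)=\int_\tau^\infty G(t)\big(L_\lambda E(t)+V(t)E(t)\big)\,\d t.
\]
Consequently, for every $\tau$ on $\mathcal P$,
\[
|E(\tau)|\le\frac1{|\lambda|}\int_{\mathcal P}|L_\lambda E(t)\,\d t|+\frac1{|\lambda|}\int_\tau^\infty|V(t)E(t)\,\d t|.
\]
As $E$ is bounded and $V$ is integrable on $\mathcal P$, Gronwall's inequality gives
\[
|E(\xi)|\le\frac1{|\lambda|}\int_{\mathcal P}|L_\lambda E(t)\,\d t|\;\exp\Big(\frac1{|\lambda|}\int_{\mathcal P}|V(t)\,\d t|\Big).
\]
Finally, $L_\lambda Y=0$, so $-L_\lambda E$ is given by Lemma \ref{telescope}. This proves \eqref{b1} and \eqref{b2}.
\end{proof}

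\end{document}
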